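\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\NReg}{\mathcal{N}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\cmax}{c_{\max}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Optimal Convergence Rate of Bandit No-Regret Dynamics\\ in Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
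\maketitle

\begin{abstract}
\noindent We determine how fast bandit no-regret dynamics can approach a Nash Equilibrium in congestion games with $n$ agents and $m$ resources. We give an algorithm with regret $\tO(\mathrm{poly}(n,m)\sqrt T)$ against adaptive adversaries which, when all agents use it, brings the average Nash gap below $\epsilon$ in $\tO(n^3m^3/\epsilon^2)$ rounds. In the same model, Dadi et al.~\cite{Dadi} obtained regret of order $T^{4/5}$ and $n^{13.5}m^{13}/\epsilon^5$ rounds. We then prove that the exponent $2$ is optimal. Every uncoupled algorithm, no-regret or not, has average Nash gap at least $T^{-1/2}/\mathrm{polylog}\,T$ on some congestion game with seven agents and $\bO(\log^2T)$ resources, even though the feedback is noiseless and the cost functions are public.
\end{abstract}

\section{Introduction}

In a congestion game each of $n$ agents picks a subset of $m$ resources, and the price of a resource grows with the number of its users. These games always have a pure Nash Equilibrium (NE)~\cite{Ros}. It is less clear how agents can find one under \emph{bandit feedback}, where each of them sees only the total that it pays. A selfish agent will also follow a learning rule only if the rule protects it against arbitrary opponents, which is what the \emph{no-regret} property provides.

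Cui et al.~\cite{Cui} asked for a no-regret rule that reaches an $\epsilon$-approximate NE in $\mathrm{poly}(n,m,1/\epsilon)$ rounds of self-play. Such rules were found by Panageas et al.~\cite{Pan} for semi-bandit feedback and by Dadi, Panageas, Skoulakis, Viano and Cevher~\cite{Dadi} for bandit feedback. In both works the regret is of order $T^{4/5}$, and so is the \emph{Nash regret}, the sum of the Nash gaps of the $T$ profiles played. Regret alone can be made as small as $\sqrt T$. This leaves the following question.

\medskip
\noindent\textbf{Question.} \textit{Under bandit feedback, and with polynomial dependence on $n$ and $m$,}
\begin{enumerate}
\item \textit{is the optimal regret $\sqrt T$ compatible with polynomial convergence to NE?}
\item \textit{what is the best possible rate of that convergence?}
\end{enumerate}

\subsection{Our Contribution and Techniques}

We answer both parts, up to logarithmic factors.

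\medskip
\noindent\textbf{Informal Theorem.} \textit{There is a bandit algorithm, Best Response with Sparse Audits (BR-SA), whose regret against any adversary and whose Nash regret in self-play are both $\tO(\mathrm{poly}(n,m)\sqrt T)$. For network congestion games on directed acyclic graphs (DAGs) it runs in polynomial time.}

\medskip
\noindent\textbf{Informal Theorem.} \textit{No uncoupled bandit algorithm has Nash regret $\mathrm{poly}(n,m)\,T^{a}$ with $a<1/2$ on all congestion games.}

\begin{table}[h]
\centering\small
\caption{Dependence on $T$, ignoring logarithms. Nash regret $T^{a}$ corresponds to $\epsilon^{-1/(1-a)}$ rounds.}
\begin{tabular}{lccl}
\hline
Work & Regret & Nash regret & Setting\\
\hline
Cui et al.~\cite{Cui} (decentralized) & -- & $T^{5/6}$ & noisy bandit\\
Panageas et al.~\cite{Pan} & $T^{4/5}$ & $T^{4/5}$ & semi-bandit\\
Dadi et al.~\cite{Dadi} & $T^{4/5}$ & $T^{4/5}$ & bandit\\
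Dong et al.~\cite{Dong} & $T^{4/5}$ & $T^{4/5}$ & noisy bandit, potential games\\
Etesami~\cite{Ete} & -- & $T^{3/4}$ & bandit, Markov games\\
Michou et al.~\cite{MKF} & -- & $T^{2/3}$ & semi-bandit with loads, symmetric\\
\hline
BR-SA (this work) & $T^{1/2}$ & $T^{1/2}$ & bandit\\
Lower bounds & $T^{1/2}$ \cite{ACFS} & $T^{1/2}$ (this work) & bandit\\
\hline
\end{tabular}
\end{table}

\begin{remark}
We work in the model of \cite{Dadi}. Agents know $n$, $m$ and $\cmax$, start together, and observe their realized cost exactly. BR-SA uses no identifiers, messages or shared randomness. It does rely on exact observations, and we claim no upper bound for noisy costs.
\end{remark}

\noindent\textbf{Our Techniques.} The algorithm is simple. Against fixed opponents an agent's cost is linear, so $m$ probes reveal it. The agents can therefore emulate best-response dynamics and reach a $T^{-1/2}$-approximate pure NE in about $\sqrt T$ rounds. They then stay there and audit their measurements at rate about $T^{-1/2}$. In self-play an audit fails only when two agents audit at once, which is very rare. An adversary that invalidates the measurements in many more than $\sqrt T$ rounds is caught, and the agent turns to a standard bandit algorithm.

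Most of the work goes into the lower bound. Without noise there is no statistical obstacle, so the bound must come from communication. We hide a path of length about $\sqrt T$ in the strategy spaces of two agents and let the potential fall by about $T^{-1/2}$ per step along it. Finding its end takes about $\sqrt T$ bits. This alone gives nothing, because bits might be exchanged through profiles whose Nash gap is almost zero. We design the game so that, at \emph{every} mixed profile, the probability that information passes between teams of agents is bounded by the Nash gap plus $T^{-1/2}$, up to logarithms. The agents then either pay almost a constant per bit, or pay $T^{-1/2}$ in every round.

\subsection{Related Work}

\noindent\textbf{Online Learning and Nash Equilibrium.} The closest work is \cite{Dadi}. Since then, Dong, Wang and Yu~\cite{Dong} have obtained the same exponents for potential games with noisy costs. Etesami~\cite{Ete} obtains an average gap of $\tO(T^{-1/4})$, plus approximation terms, in Markov $\alpha$-potential games. Michou, Kontalexi and Fotakis~\cite{MKF} prove a last-iterate rate of $t^{-1/3}$ for symmetric games with strictly increasing costs and observed loads; they show that their algorithm can have linear regret against other opponents. Cui et al.~\cite{Cui} reach Nash regret $\sqrt T$ with a centralized algorithm.

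\smallskip
\noindent\textbf{Bandits and Online Learning.} The ingredients of BR-SA have precedents. Probing a basis of the strategy space goes back to \cite{AK}, testing a fixed strategy by rare experiments to \cite{FY}, and coordinated best responses from samples are analyzed in \cite{SMB}. Switching to a robust algorithm after a failed test is used in \cite{DDK,BS}. We take the robust algorithm from \cite{ZL,Mai}.

\smallskip
\noindent\textbf{Communication and Uncoupled Dynamics.} That communication bounds limit uncoupled dynamics was observed in \cite{CS,HM}. For potential games, such bounds are proved in \cite{BDN} for pure equilibria and in \cite{BR} for mixed ones. They bound the time needed to reach an equilibrium, whereas we need to bound the gaps accumulated on the way. We borrow from \cite{BR} the idea of agents that imitate one another along a hidden path, and from \cite{HY} that of a valley whose rim slopes back to the start. Lemma~\ref{l:path} adapts the self-reducible gadget argument of G\"o\"os and Pitassi~\cite{GP}.

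\section{Preliminaries and Results}

We write $(z)_+=\max(z,0)$, and $\E[X;G]$ for $\E[X\mathbf 1_G]$. The notation $\tO$ hides powers of $\log(nmT/\delta)$.

\subsection{Congestion games}

There is a set $E$ of $m$ resources with non-decreasing costs $c_e:\mathbb N\to[0,\cmax]$. Agent $i\in[n]$ has a strategy space $\calS_i\subseteq 2^E$, which we identify with a subset of $\{0,1\}^m$. In a profile $p$, the load $\ell_e(p)$ is the number of agents that use $e$, and agent $i$ pays $C_i(p)=\sum_{e\in p_i}c_e(\ell_e(p))$. A unilateral move changes the potential $\Phi(p)=\sum_e\sum_{\ell=1}^{\ell_e(p)}c_e(\ell)$ by exactly the change in the mover's cost~\cite{Ros}. Costs extend to mixed profiles $\pi\in\prod_i\Delta(\calS_i)$ by expectation.

\begin{definition}[Nash gap]
Let $\gap(\pi)=\max_i\,[\,C_i(\pi)-\min_{u\in\calS_i}C_i(u,\pi_{-i})\,]$. The profile $\pi$ is an $\epsilon$-approximate NE if $\gap(\pi)\le\epsilon$.
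\end{definition}

\subsection{Bandit Dynamics in Congestion Games}

In round $t$ each agent chooses a mixed strategy $\pi_i^t$. The agents sample $p_i^t\sim\pi_i^t$ independently, and agent $i$ observes only $C_i(p^t)=\ip{c^t}{p_i^t}$, where $c^t_e=c_e(1+\ell_e(p^t_{-i}))$. For regret guarantees we let an \emph{adaptive adversary} choose $c^t\in[0,\cmax]^m$ as a function of everything that happened before round $t$.

\begin{definition}[Regret and Nash regret]
\[
\Reg_i(T)=\sum_{t=1}^T\ip{c^t}{p_i^t}-\min_{u\in\calS_i}\sum_{t=1}^T\ip{c^t}{u},
\qquad
\NReg(T)=\sum_{t=1}^T\gap(\pi^t).
\]
\end{definition}

\noindent As in \cite{Dadi}, convergence to an $\epsilon$-approximate NE means that $\E[\NReg(T)]/T\le\epsilon$. Our lower bound holds for the following wide class of algorithms.

\begin{definition}[Uncoupled algorithm]
Each agent is given its index, its own strategy space, $n$, $m$, $T$, all the functions $c_e$, and both private and shared random bits. It computes $\pi_i^t$ from these data and from its own past strategies and costs, with no limit on computation.
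\end{definition}

\subsection{Our Results}

BR-SA has a confidence parameter $\delta\in(0,1)$ and does not need to know $T$.

\begin{theorem}[No-Regret]\label{t:regret}
For every adaptive adversary and every $T$, an agent that uses BR-SA has $\Reg_i(T)\le\tO(\cmax\, n^{3/2}m^2\sqrt T)$ with probability at least $1-\delta$.
\end{theorem}

\begin{theorem}[Convergence to NE]\label{t:nash}
If all agents use BR-SA, then
\[
\NReg(T)\le\tO\big(\cmax (nm)^{3/2}\sqrt T\big),
\]
both in expectation and, for all $T$ simultaneously, with probability at least $1-\delta$. Thus $\tO(\cmax^2n^3m^3/\epsilon^2)$ rounds suffice for convergence to an $\epsilon$-approximate NE.
\end{theorem}

\begin{theorem}[Lower bound]\label{t:lower}
There is an absolute constant $c$ such that the following holds for all sufficiently large $T$. For every uncoupled algorithm there is a congestion game with $n=7$, $m=\bO(\log^2T)$ and $\cmax=1$ on which
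\[
\E[\NReg(T)]\ge \sqrt T/(\log T)^{c}.
\]
In particular, no bound of $\mathrm{poly}(n,m)/\epsilon^{b}$ rounds is possible with $b<2$.
\end{theorem}

The regret bound of \cite{Dadi} is stated with no dependence on $n$. We can remove that dependence at an arbitrarily small cost in the exponent.

\begin{corollary}\label{c:free}
For every fixed $\kappa>0$, a variant of BR-SA has regret $\tO(\cmax m^2T^{1/2+3\kappa/2})$ with probability $1-\delta$ and satisfies the bound of Theorem~\ref{t:nash} on $\NReg(T)$ with an extra term $\bO(\cmax m\,n^{1/\kappa})$.
\end{corollary}

\begin{theorem}\label{t:poly}
For network congestion games on DAGs, BR-SA takes polynomial time per round.
\end{theorem}

Section~\ref{s:alg} describes the algorithm and Section~\ref{s:hard} the hard games. Section~\ref{s:proofs} derives the theorems from four statements, which are proved in the appendix.

\section{Best Response with Sparse Audits}\label{s:alg}

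In describing and analyzing BR-SA we divide all costs by $m\cmax$. Every strategy then costs between $0$ and $1$, and $0\le\Phi\le n$.

\subsection{Cost models and the fallback}

The agent fixes a basis $b_1,\dots,b_d\in\calS_i$ of the span of $\calS_i$, so $d\le m$. It stores a \emph{current strategy} $p$ and numbers $v_1,\dots,v_d$. Its \emph{model} is the linear function $\hat c$ on that span with $\hat c(b_k)=v_k$. When the model cannot be trusted, the agent runs the following algorithm, which we call the \emph{fallback}.

\begin{theorem}[\cite{ZL,Mai}]\label{t:fallback}
Let $\calS\subseteq\{0,1\}^m$ and suppose that every strategy always costs between $0$ and $1$. For each horizon $\tau$ and each $\delta'\in(0,1)$, there is a bandit algorithm whose regret against any adaptive adversary is $\bO(\sqrt{m\tau\log(|\calS|/\delta')})$ with probability at least $1-\delta'$. If $\calS$ is the set of source--sink paths of a DAG, the same bound up to logarithmic factors is attained in polynomial time.
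\end{theorem}

\subsection{The algorithm}

BR-SA runs in epochs of lengths $\tau=2,4,8,\dots$ and starts afresh in each. An epoch has an integer parameter $\nu\ge1$, which equals $n$ except in Corollary~\ref{c:free}. Put
\[
\varepsilon=\sqrt{\nu^3m/\tau},\qquad q=1/\sqrt{\nu\tau},\qquad \Lambda=\lceil 6\log_2(\nu m\tau/\delta)\rceil .
\]
The agent is \emph{unhappy} if $\hat c(p)>\min_{u\in\calS_i}\hat c(u)+\varepsilon$.

A \emph{survey} consists of $m$ blocks of $64\nu\Lambda$ rounds. In each round of block $k\le d$ the agent probes (plays) $b_k$ with probability $1/(4\nu)$. It then sets $v_k$ to the most frequent cost among these probes, or to $0$ if there were none. In every round for which nothing else is prescribed, here or below, the agent plays $p$.

\begin{algorithm}[ht]
\caption{One epoch of BR-SA (stopped after $\tau$ rounds)}
\begin{algorithmic}[1]
\STATE Choose any $p\in\calS_i$.
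\FOR{each of $\Lambda$ attempts}
\STATE Draw a slot number uniformly from $[\nu^2]$.
\FOR{each of $\lceil\nu/\varepsilon\rceil$ sweeps}
\STATE Run a survey. Then let $\nu^2$ slots of $m$ rounds pass.
\STATE If unhappy after that survey, use the drawn slot to play $b_1,\dots,b_d$, set the $v_k$ to the observed costs, and at the end of the slot replace $p$ by a minimizer of $\hat c$ over $\calS_i$.
\ENDFOR
\ENDFOR
\STATE Run a survey. If unhappy, go to line 11.
\STATE \emph{Audit.} In each round, with probability $q$, probe $b_k$ for a uniform $k\in[d]$, and record a \emph{strike} if its cost is not $v_k$. Continue until there are $\Lambda$ strikes.
\STATE Run the fallback with $\delta'=\delta/(2\tau)$ for the rest of the epoch.
\end{algorithmic}
\end{algorithm}

Lines 1--9 are the \emph{search}. Its length is the same for all agents, and within the epoch it occupies
\begin{equation}\label{e:search}
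\bO\big(\Lambda^2\sqrt{\nu^3m\tau}\big)
\end{equation}
rounds. Indeed, if $\varepsilon\le1$ it lasts $\bO(\Lambda^2\nu^3m/\varepsilon)$ rounds, and if $\varepsilon>1$ then $\tau<\sqrt{\nu^3m\tau}$.

\begin{lemma}[An epoch against an adversary]\label{l:adv}
For any $\nu$, the regret over any fixed initial segment of an epoch is $\tO(\nu^{3/2}m\sqrt\tau)$ with probability at least $1-\delta/\tau$.
\end{lemma}

\begin{lemma}[An epoch in self-play]\label{l:self}
If all agents run an epoch with $\nu=n$, then with probability at least $1-\delta/\tau$ every round after the search has $\gap(\pi^t)\le3\varepsilon$.
\end{lemma}

\section{Constructing the Hard Games}\label{s:hard}

Let $g$ be a large integer, $N=2^g$ and $L=gN$. We write $X\lesssim Y$ if $X\le g^{c}\,Y$ for an absolute constant $c$, and $X\approx Y$ if $X\lesssim Y\lesssim X$.

\subsection{The hidden path problem}

Take layers $V_0,\dots,V_L$, each a copy of $\{0,1\}^g$ with coordinates indexed modulo $g$. Join each $u\in V_{j-1}$ to two vertices of $V_j$: the copy of $u$, and $u$ with coordinate $j$ flipped. These edges have \emph{level} $j$. Every vertex has degree at most $4$.

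For each edge $e$, Alice holds a point $\xi_e\in[4]$ and Bob holds a two-element set $\Xi_e\subset[4]$. The edge is \emph{open} if $\xi_e\in\Xi_e$. They are promised that the open edges form exactly one path $e_1,\dots,e_L$ starting at $0\in V_0$, with $e_j$ of level $j$. They must find its endpoint in $V_L$.

\begin{lemma}\label{l:path}
A public-coin protocol that finds the endpoint with probability at least $1/2$ on every promised input uses $\Omega(N)$ bits in the worst case.
\end{lemma}

\subsection{The agents}

Fix a promised input and put
\[
w=2g,\qquad W=4w,\qquad P=6W,\qquad H=2PL,\qquad \eta=1/H\approx1/N .
\]
For an integer $z$, let $\|z\|$ be its distance to $6P\mathbb Z$. A \emph{key} is a pair $(e,z)$ of an edge $e$ and a label $z\in[4]$.

\smallskip
\noindent\textbf{Runners.} Three agents $A$, $M$, $B$ are \emph{runners}. We call $A,M$ neighbors, and likewise $M,B$. Runner $i$ chooses a position $x_i\in\{0,\dots,H-1\}$ together with one more item.
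\begin{itemize}
\item $M$ chooses a key whose edge has level $\lfloor x_M/(2P)\rfloor+1$.
\item $A$ chooses a vertex $u$ of layer $\lfloor(x_A+P)/(2P)\rfloor$. It \emph{accepts} the keys $(e,\xi_e)$ with $e\ni u$.
\item $B$ chooses a vertex $u$ of layer $\lfloor(x_B+P)/(2P)\rfloor$. It \emph{accepts} the keys $(e,z)$ with $e\ni u$ and $z\in\Xi_e$.
\end{itemize}
A strategy of $A$ or $B$ is \emph{true} if its vertex lies on the hidden path. A strategy of $M$ is \emph{true} if its key is $(e_j,\xi_{e_j})$ for some $j$. This gives one true strategy at each position. Each runner has one further strategy, \emph{home}, which duplicates its true strategy at position $0$ and also counts as true. Let $h_i\in\{0,1\}$ indicate that runner $i$ is at home.

\smallskip
\noindent\textbf{Helpers and switch.} Each runner $i$ has a \emph{helper}, who chooses an anchor $s_i\in\mathbb Z_{6P}$ and a mode $\alpha_i\in\{0,1\}$. The seventh agent, the \emph{switch}, chooses $F\in\{0,1\}$. Team $i$ consists of runner $i$ and its helper, and the switch belongs to team $M$.

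\subsection{The potential}

\noindent\textbf{Conflicts.} Fix sets of keys $Q_1,\dots,Q_r$, independent of the input, with the following property: for every set $\mathcal K$ of at most $8$ keys and every key $k\notin\mathcal K$, some $Q_l$ contains $k$ and misses $\mathcal K$. A uniformly random set does this with probability at least $2^{-9}$, and there are $2^{\bO(g)}$ pairs $(\mathcal K,k)$. Hence $r=\bO(g)$ sets suffice. For $i\in\{A,B\}$ let
\[
D_i=(\|x_i-x_M\|-W)_+ +\#\{l: Q_l\text{ contains the key of $M$ and no key accepted by $i$}\},
\]
and let $D=D_A+D_B$. This is a nonnegative integer of size $\bO(g)$. The count vanishes exactly when $i$ accepts the key of $M$. We use two properties.
\begin{description}
\item[(D1)] If $i$ and $M$ play true strategies and $|x_i-x_M|\le P$, then $D_i=(|x_i-x_M|-W)_+$.
\item[(D2)] If $D=0$, then all three runners play true strategies and neighbors are within distance $W$.
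\end{description}
For (D1), if the edge of $M$ has level $j$, then the vertex of $i$ is in layer $j-1$ or $j$, so it is an endpoint of $e_j$. For (D2), a key accepted by both $A$ and $B$ has the form $(e,\xi_e)$ with $e$ open, and both chosen vertices are endpoints of $e$. Their layers force $|x_i-x_M|<3P$, so $|x_i-x_M|=\|x_i-x_M\|\le W$.

\smallskip
\noindent\textbf{Springs.} Define an even function on $\mathbb Z$ by
\[
\psi(z)=\frac1Z\sum_{k=0}^{|z|}(|z|-k+1)\,2^{\min(k,w)},\qquad Z=(3P+1)^2\,2^w .
\]
Its second difference $\Delta^2\psi(z)=\psi(z+1)-2\psi(z)+\psi(z-1)$ equals $2^{\min(|z|+1,w)}/Z$ for $z\ne0$ and $6/Z$ for $z=0$. For $|z|\le3P$ we have $\psi(z)\le1$ and
\begin{equation}\label{e:spring}
\psi(z)\approx\Delta^2\psi(z)\approx2^{\min(|z|-w,0)},\qquad \psi(z)-\psi(z-1)\approx\psi(z)\ \text{ if }z\ge1 .
\end{equation}

\noindent\textbf{The function.} With $K=2400$, define
\begin{equation}\label{e:Psi}
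\begin{split}
\Psi=KFD-Fh_M+\sum_{i\in\{A,M,B\}}\Big[\,&\alpha_i(50-80F)+10(2\alpha_i-1)h_i\\
&+\eta(1-2\alpha_i)x_i+(1-h_i)\,\psi(\|x_i-s_i\|)\Big].
\end{split}
\end{equation}

The terms have the following purposes. While the switch is on, the modes are $1$ and the runners drift forward together along the path. A large conflict turns the switch off, which sends the runners home, where it turns on again. When the switch is undecided, the modes are $0$ and the drift is backward. The springs deal with trembles. Without them a runner could lag behind with probability about $\eta$, at a cost of about $\eta^2$, and so block its neighbor. Finally, $M$ keeps $A$ and $B$ from sharing a resource. Otherwise even the absence of a conflict would carry joint information about the two inputs.

\subsection{Realization as a congestion game}

For $i\in\{A,B\}$, say that team $i$ \emph{signals} in a pure profile if $FD_i>0$ or $\alpha_i(1-F)=1$.

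\begin{lemma}\label{l:real}
There is a congestion game with these seven agents, $m=\bO(g^2)$ and $\cmax=\bO(g)$, whose potential is $\Psi$ plus a constant, such that:
\begin{enumerate}
\item The cost functions do not depend on the input. The strategy spaces of teams $A$, $B$ and $M$ depend only on $\xi$, on $\Xi$ and on $(e_1,\xi_{e_1})$, respectively.
\item Whether team $i$ signals is determined by the resources chosen by teams $i$ and $M$. If neither $A$ nor $B$ signals, the costs of each team are determined by its own choices.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $\Psi$, up to a constant, as a sum of $\bO(g^2)$ terms $\omega\prod_{a\in U}\chi_a$. Here $U$ is a nonempty set of agents, $\chi_a$ is a $0/1$ function of the strategy of $a$, and the weight $0\le\omega\le\bO(g)$ does not depend on the input.

The springs and the terms $KFD_i$ take this form once we sum over pairs of residues modulo $6P$ and over the sets $Q_l$. Next, $\alpha_i(50-80F)=80\alpha_i(1-F)+30(1-\alpha_i)-30$. Each remaining term involves one team only. In these we expand $x_i$ in binary and remove negative signs using $-\chi=(1-\chi)-1$ and $-\chi\chi'=\chi(1-\chi')+(1-\chi)-1$.

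For each term create a resource that agent $a\in U$ uses exactly when $\chi_a=1$ and that nobody else uses. Its cost is $\omega$ at loads $\ge|U|$ and $0$ at smaller loads. It contributes exactly that term to the potential and to the cost of each $a\in U$. Add $\bO(g)$ private resources of cost zero that spell out the name of each strategy. The resources shared between teams are those coming from $KFD_i$ and $80\alpha_i(1-F)$ for $i\in\{A,B\}$. They involve only teams $i$ and $M$, and one of them has positive cost exactly when team $i$ signals.
\end{proof}

\section{Proofs of the Main Results}\label{s:proofs}

\subsection{Regret analysis and convergence to Nash}

\begin{proof}[Proof of Theorems~\ref{t:regret} and~\ref{t:nash} and Corollary~\ref{c:free}]
The epochs begun by round $T$ satisfy $\tau\le T+1$, $\sum\sqrt\tau=\bO(\sqrt T)$ and $\sum\delta/\tau\le\delta$. The total regret is at most the sum of the regrets of the epochs. So Lemma~\ref{l:adv} gives Theorem~\ref{t:regret} after we multiply by $m\cmax$.

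By \eqref{e:search} and Lemma~\ref{l:self}, with probability $1-\delta/\tau$ an epoch contributes $\bO(\Lambda^2\sqrt{n^3m\tau})+3\varepsilon\tau=\tO(\sqrt{n^3m\tau})$ to the Nash regret. It never contributes more than $\tau$. Summing gives both forms of Theorem~\ref{t:nash}.

For the corollary take $\nu=\min(n,\lceil\tau^\kappa\rceil)$. Lemma~\ref{l:adv} gives the regret bound, and the epochs with $\nu\neq n$ have total length $\bO(n^{1/\kappa})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:poly}]
Outside the fallback, BR-SA needs only linear algebra and linear optimization over $\calS_i$. This includes finding the basis: to extend a partial basis, maximize and minimize over $\calS_i$ each vector of a basis of its orthogonal complement. On a DAG, linear optimization is a shortest path computation, and the fallback is efficient by Theorem~\ref{t:fallback}.
\end{proof}

\subsection{The lower bound}

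Call a mixed profile \emph{revealing} if, under it, $M$ holds the edge $e_L$ with probability greater than $1/2$. The central property of the construction is the following.

\begin{proposition}\label{p:land}
In the game of Lemma~\ref{l:real}, every mixed profile $\pi$ satisfies:
\begin{enumerate}
\item[(a)] the probability that some team signals is $\lesssim\gap(\pi)+\eta$;
\item[(b)] if $\pi$ is not revealing, then $\gap(\pi)\gtrsim\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Let $c_1$ be a large constant and let $g\ge 2$ be least with $N^2\ge g^{c_1}T$. Then $g=\Theta(\log T)$ and $N\le2g^{c_1/2}\sqrt T$. Suppose that an uncoupled algorithm has
\begin{equation}\label{e:assume}
\E[\NReg(T)]\le\eta T/g^{c_1}
\end{equation}
on the game of every promised input. We build a protocol for the hidden path problem.

Alice and Bob first exchange the labels of the two edges at $0\in V_0$, and so learn $(e_1,\xi_{e_1})$. They fix all random bits in advance, taking the shared bits and those of team $M$ from the public coins. Alice simulates teams $A$ and $M$, and Bob simulates teams $B$ and $M$.

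Suppose that both simulations are correct up to some round. Each party continues as if the other's team never signals, until its own team signals or round $T$ has passed, and announces the round reached. By Lemma~\ref{l:real}, both simulations are correct up to and including the choices made in the next true signaling round. That round is therefore the smaller of the two announcements. The parties return to it, exchange the resources chosen by their teams in it, compute all costs, and repeat. In this way they simulate all $T$ rounds using $\bO(m+\log T)\lesssim1$ bits per signaling round, plus one final exchange.

By Proposition~\ref{p:land}(a), applied conditionally in each round, the expected number of signaling rounds is $\lesssim\E[\NReg(T)]+\eta T\le 2T/N\le2N/g^{c_1}$. The implied exponent does not depend on $c_1$. So for large $c_1$ the expected communication is $o(N)$, uniformly over promised inputs. We abort the protocol when it exceeds four times this bound, which happens with probability at most $1/4$.

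Both parties know every $\pi^t_M$. They pick a public uniform $t\in[T]$. If $\pi^t_M$ holds some edge of level $L$ with probability greater than $1/2$, they output its endpoint. By Proposition~\ref{p:land}(b) and \eqref{e:assume}, $\pi^t$ is revealing with probability at least $3/4$ when $c_1$ is large. The protocol thus succeeds with probability at least $1/2$ using $o(N)$ bits, contradicting Lemma~\ref{l:path}.

Hence \eqref{e:assume} fails for some input. Its right-hand side is at least $\sqrt T/g^{\bO(1)}$, and rescaling to $\cmax=1$ loses only a factor $\bO(g)$.
\end{proof}

\section{Conclusion}

With exact bandit feedback and polynomial dependence on $n$ and $m$, the optimal exponent of $T$ is $1/2$ for both regret and Nash regret, and a single algorithm attains both. We have not determined the optimal powers of $n$ and $m$, or the optimal rate when costs are noisy. Our hard games use strategy spaces with no short description, so faster convergence remains possible for network congestion games.

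\appendix
\begin{center}\textsc{Appendix}\end{center}

\section{Analysis of one epoch}

\begin{proof}[Proof of Lemma~\ref{l:adv}]
The search contributes at most \eqref{e:search}. Call an audit round \emph{wrong} if $\ip{c^t}{b_k}\ne v_k$ for some $k$. In any other audit round the model is exact on $\calS_i$. Since the agent is not unhappy, $p$ then costs at most $\varepsilon$ more than any strategy. The audit therefore contributes at most $\varepsilon\tau$, plus the number of probes, plus the number of wrong rounds.

Whether a round is wrong is settled before the agent samples. So each wrong round produces a strike with conditional probability at least $q/m$. The audit ends at $\Lambda$ strikes. By the Chernoff bound, it has at most $\lceil8\Lambda m/q\rceil$ wrong rounds and at most $2q\tau+3\Lambda$ probes, except with probability $2e^{-\Lambda}\le\delta/(2\tau)$. Its contribution is then $\bO(\sqrt{\nu^3m\tau}+\Lambda m\sqrt{\nu\tau})$.

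As $|\calS_i|\le2^m$, the fallback contributes $\tO(m\sqrt\tau)$ except with probability $\delta/(2\tau)$. This also holds for an initial segment, by applying Theorem~\ref{t:fallback} to the adversary that sets all later costs to zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:self}]
We may assume that the search ends within the epoch.

\emph{Surveys.} Current strategies do not change during a survey. A probe is \emph{clean} if no other agent probes in that round. It then returns the exact cost against the others' current strategies. In one block, an agent's number of clean probes is binomial with mean at least $12\Lambda$, and its number of other probes is binomial with mean at most $4\Lambda$. Comparing both with $8\Lambda$, the clean probes form a strict majority except with probability $2e^{-2\Lambda/3}$. So all surveys of all agents are exact, except with probability $2n\tau e^{-2\Lambda/3}$. Assume that they are.

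\emph{Search.} If a sweep starts at an $\varepsilon$-approximate NE, nobody is unhappy, and the current strategies never change again. In each attempt the slots are distinct with probability at least $1/2$, so some attempt has distinct slots except with probability $2^{-\Lambda}$. In that attempt every update is an exact unilateral best response. If one of its sweeps does not start at an $\varepsilon$-approximate NE, the first unhappy agent lowers $\Phi$ by more than $\varepsilon$. This cannot happen in all $\lceil n/\varepsilon\rceil$ sweeps. Hence the search ends at an $\varepsilon$-approximate NE, and all agents enter the audit with exact models.

\emph{Audit.} Until some agent leaves the audit, agent $i$ can record a strike only if it probes at the same time as another agent. This has probability at most $nq^2=1/\tau$ per round. It happens $\Lambda$ times with probability at most $\binom\tau\Lambda\tau^{-\Lambda}\le2^{1-\Lambda}$. So nobody leaves, except with probability $n2^{1-\Lambda}$. In an audit round all agents play their current strategies with probability at least $1-nq$, so the gap is at most $\varepsilon+2nq\le3\varepsilon$.

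With $X=nm\tau/\delta\ge2$, the three failure probabilities add up to at most $5n\tau X^{-5}\le\delta/\tau$.
\end{proof}

\section{The hidden path problem: Proof of Lemma~\ref{l:path}}

We reduce from unique disjointness. Given $X,Y\subseteq[N]$ with $|X\cap Y|\le1$, deciding whether $X\cap Y=\emptyset$ with error at most $1/3$ requires $\Omega(N)$ bits, even with public coins~\cite{KS,Raz}.

\emph{A gadget.} Suppose that Alice has a bit $a$ and Bob a bit $b$. Alice sets $\xi=1$ if $a=1$ and $\xi=2$ otherwise. Bob sets $\Xi=\{1,3\}$ if $b=1$ and $\Xi=\{3,4\}$ otherwise. The pair is open exactly when $a=b=1$. If Bob complements $\Xi$, it is closed exactly when $a=b=1$. The permutations of $[4]$ act transitively on open pairs and on closed pairs. So after a public random permutation the pair is uniform given its status. We do this independently for each edge.

\emph{Distributions.} Split the levels into $N$ consecutive blocks of $g$ levels, and choose a uniformly random path from $0\in V_0$ to $V_L$ with one edge per level. In $\calD_0$ the open edges are those of the path. In $\calD_j$, for $j\in[N]$, they are those of the path outside block $j$. Labels are independent and uniform given the status of the edges. Let $\sigma_j$ be the probability that the given protocol, run on $\calD_j$, outputs the endpoint of the chosen path. Then $\sigma_0\ge1/2$.

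\emph{Case 1: $\sigma_j<1/4$ for all $j\ge1$.} The parties sample the path publicly and close all other edges. They use the gadget to close the path's edges in block $j$ exactly when $j\in X\cap Y$. The result has law $\calD_0$ if $X\cap Y=\emptyset$, and law $\calD_j$ if $X\cap Y=\{j\}$. Since they know the endpoint, a constant number of runs distinguishes the two cases.

\emph{Case 2: $\sigma_j\ge1/4$ for some $j\ge1$.} Identify $[N]$ with $\{0,1\}^g$. The parties sample the path publicly and open its edges before block $j$. The translates of its part after block $j$ by the vectors $z\in\{0,1\}^g$ are vertex-disjoint. The parties open the translate by $z$ exactly when $z\in X\cap Y$, and close all other edges. A block resamples every coordinate, so a fixed translation of the later part does not change the joint law of the two parts. Hence, if $X\cap Y=\{z\}$, the input has law $\calD_j$, and with probability at least $1/4$ the output is the sampled endpoint translated by $z$. Each run thus gives a candidate for $z$, which two more bits verify. A constant number of runs again suffices. \qed

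\section{Approximate equilibria of the hard games: Proof of Proposition~\ref{p:land}}

Let $\gamma=\gap(\pi)$. We may assume that $\gamma\le g^{-c_0}$ for a large constant $c_0$, since otherwise both claims are trivial. The exponents hidden below do not depend on $c_0$. So any quantity that is $\lesssim\gamma+\eta$ is negligible compared with any quantity that is $\gtrsim1$.

A bar denotes expectation under $\pi$, and $f=\bar F$. The agents' choices are independent, and no agent can lower $\E\Psi$ by more than $\gamma$. In particular, strategies that are worse by at least $1$ than an agent's best response have total probability at most $\gamma$.

\subsection{Incentives}

The coefficient of $f$ in $\E\Psi$ is $J=K\bar D-\bar h_M-80\sum_i\bar\alpha_i$. The two deviations of the switch give
\begin{equation}\label{e:switch}
fJ\le\gamma,\qquad -(1-f)J\le\gamma .
\end{equation}
The coefficient of $\bar\alpha_i$ lies between $48-80f$ and $70-80f$. Therefore, for each $i$,
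\begin{equation}\label{e:mode}
f\le1/2\ \Rightarrow\ \bar\alpha_i\le\gamma,\qquad\qquad f\ge9/10\ \Rightarrow\ \bar\alpha_i\ge1-\gamma .
\end{equation}
Up to a constant, a strategy of runner $i$ costs $Kf$ times its expected conflict ($D_A$, $D$, $D_B$ for $i=A,M,B$), plus a remainder. The remainder lies in $[-11,10]$ for home and in $[-1,2]$ for the other strategies.

Let $\rho_i$ be the expected conflict of home for runner $i$, so that $\bar h_i\rho_i\le\bar D$. If $\bar\alpha_i\le1/10$, then the remainder is at most $-8$ for home and nonnegative otherwise. Hence
\begin{equation}\label{e:home}
\bar\alpha_i\le1/10\ \text{ and }\ Kf\rho_i\le2\quad\Rightarrow\quad\bar h_i\ge1-\gamma .
\end{equation}

\subsection{The runners stay together on the path}

Call a strategy of a runner \emph{good} if, conditionally on it, $\Pr(D>0)<1/4$. Otherwise call it \emph{bad}.

\begin{lemma}\label{l:good}
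Each runner plays a bad strategy with probability $\lesssim\gamma$. Moreover, if $f\le1/2$ then $\bar D\lesssim\gamma$.
\end{lemma}

\begin{proof}
Suppose that $f>1/2$. Then $J\le2\gamma$ by \eqref{e:switch}, so $K\bar D\le242$. Conditionally on a bad strategy, $KFD$ has expectation at least $K/8=300$. Remainders differ by at most $21$. So a bad strategy is worse than the runner's average by more than $1$, and bad strategies have probability at most $\gamma$.

Suppose that $f\le1/2$, so that all $\bar\alpha_i\le\gamma$. If $Kf\rho_M\le2$, then $\bar h_M\ge1-\gamma$ by \eqref{e:home}. By (D1) this gives $\rho_A,\rho_B\lesssim\gamma$, and \eqref{e:home} gives $\bar h_A,\bar h_B\ge1-\gamma$. Then $\bar D\lesssim\gamma$ and $J\le-1/2$, contradicting \eqref{e:switch}. Hence $Kf\rho_M>2$. It follows that $f\gtrsim1$ and $\bar h_M\le\bar D/\rho_M\le K\bar D/4$. Thus $\gamma/f\ge J\ge\frac34K\bar D-240\gamma$, and so $\bar D\lesssim\gamma$. By Markov's inequality, bad strategies have probability at most $4\bar D$.
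\end{proof}

Let $\mu_i$ be an integer median of $x_i$, and let $\mu=\mu_M$. By (D2), good strategies are true. An interval of probability greater than $1/2$ contains every median, so (D2) also gives
\begin{equation}\label{e:med}
|x_j-\mu_i|\le W\quad\text{for every good strategy of a neighbor $j$ of $i$.}
\end{equation}
By Lemma~\ref{l:good}, neighbors then have $|\mu_i-\mu_j|\le W$. So all good positions are within $2W$ of $\mu$. Let $I$ be the set of positions within $3W=P/2$ of $\mu$. By (D1), the conflict between true strategies of neighbors $i,j$ at positions in $I$ is $(|x_i-x_j|-W)_+$. To \emph{move} a strategy to a position means to replace it by the true non-home strategy there.

\subsection{The springs are slack}

Put $\gamma'=\gamma+N^{-2}$, and note that $N^{-2}\le\eta$.

\begin{lemma}\label{l:slack}
For each runner $i$, $\ \E[(1-h_i)\psi(\|x_i-s_i\|)]\lesssim\gamma'$.
\end{lemma}

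\begin{proof}
Write $x=x_i$, and represent $s=s_i$ by an integer in $(\mu-3P,\mu+3P]$. Let $G$ be the event that runner $i$ plays a good strategy other than home. Outside $G$ the spring contributes $\lesssim\gamma$, whatever the helper does. Call $s$ \emph{near} if $|s-\mu|\le2P$, and \emph{far} otherwise. For $z\in I$ we have $\|z-s\|=|z-s|$ if $s$ is near, and $\|z-s\|>3P/2$ if $s$ is far.

The helper can replace every far anchor by $\mu$. By \eqref{e:spring} this gains $\gtrsim1$ on $G\cap\{\text{far}\}$. Hence
\begin{equation}\label{e:far}
\Pr(G)\Pr(\text{far})\lesssim\gamma .
\end{equation}
For $z\in I$, summing over the neighbors $j$ of $i$, put
\[
\varphi(z)=Kf\sum_j\E[(|z-x_j|-W)_+;\,j\text{ good}]+\eta(1-2\bar\alpha_i)z+\E[\psi(z-s);\,\text{near}] .
\]
This function is convex. Let $z^*$ minimize it on $I$. The cost of the true non-home strategy at $z$ differs from $\varphi(z)$ by $\lesssim\gamma+\Pr(\text{far})$. The runner can move to $z^*$ on $G$, so \eqref{e:far} gives $\E[\varphi(x)-\varphi(z^*);G]\lesssim\gamma$. For $z\ge z^*+2$ in $I$, convexity and \eqref{e:spring} give
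\[
\varphi(z)-\varphi(z^*)\ge\varphi(z)-\varphi(z-1)\ge\Delta^2\varphi(z-1)\gtrsim\E[\psi(z-s);\,\text{near}],
\]
and the case $z\le z^*-2$ is symmetric. Therefore
\begin{equation}\label{e:out}
\E[\psi(x-s);\,G,\ \text{near},\ |x-z^*|\ge2]\lesssim\gamma .
\end{equation}
Finally, the helper can shift every near anchor with $|s-z^*|\ge2$ one step toward $z^*$. On $G\cap\{|x-z^*|\le1\}$ such a shift gains $\gtrsim\psi(x-s)$. On the rest of $G$ it loses $\lesssim\psi(x-s)$, which \eqref{e:out} controls. Thus
\begin{equation}\label{e:in}
\E[\psi(x-s);\,G,\ \text{near},\ |x-z^*|\le1,\ |s-z^*|\ge2]\lesssim\gamma .
\end{equation}
On the part of $G$ not covered by \eqref{e:far}--\eqref{e:in} we have $|x-s|\le2$, and $\psi(2)\lesssim2^{-w}=N^{-2}$.
\end{proof}

We record two consequences.
\begin{description}
\item[(S1)] If a runner moves some of its good non-home strategies by one position, then its spring term and its conflicts with bad strategies grow by $\lesssim\gamma'$ in expectation.
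\item[(S2)] If $\bar h_i\le1/4$, then $\Pr(h_i=0,\ |x_i-\mu_i|\ge W/2)\lesssim\gamma'$.
\end{description}
The first follows from \eqref{e:spring} and Lemmas~\ref{l:good} and~\ref{l:slack}. For the second, $\psi(w)\gtrsim1$, so by independence some fixed $s$ has $\Pr(h_i=0,\ \|x_i-s\|\ge w)\lesssim\gamma'$. The positions $z\in I$ with $\|z-s\|<w$ form an interval of length less than $2w=W/2$. This interval carries all but $\lesssim\gamma'$ of the non-home probability. Its probability therefore exceeds $1/2$, and it contains $\mu_i$.

\subsection{Signals are rare: proof of (a)}

We first show that
\begin{equation}\label{e:D}
\bar D\lesssim\gamma+\eta .
\end{equation}
By Lemma~\ref{l:good} we may assume that $f>1/2$. Let runner $i$ move each good strategy with $x_i>\mu_i$ down by one position, and consider a good strategy of a neighbor $j$. By \eqref{e:med}, their conflict does not grow. If $i$ plays a good strategy with $x_i-x_j>W$, then $x_i>\mu_i$ by \eqref{e:med}, and the conflict drops by $1$. The drift term changes by at most $\eta$. So (S1) gives
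\[
\Pr(i\text{ and }j\text{ good},\ x_i-x_j>W)\lesssim\gamma+\eta .
\]
Summing over the four ordered pairs of neighbors and adding the bad strategies proves \eqref{e:D}.

There are now two regimes.
\begin{itemize}
\item \emph{Forward: $f\ge9/10$.} By \eqref{e:mode} all $\bar\alpha_i\ge1-\gamma$. Then $J\le-1$ by \eqref{e:D}, so $1-f\le\gamma$ by \eqref{e:switch}.
\item \emph{Backward: $f<9/10$.} By \eqref{e:switch}, $-J\le10\gamma$. Hence $\bar h_M+80\sum_i\bar\alpha_i\le K\bar D+10\gamma\lesssim\gamma+\eta$.
\end{itemize}
In both regimes $\bar\alpha_i(1-f)\lesssim\gamma+\eta$. Together with \eqref{e:D}, this proves (a).

\subsection{Some runner can advance: proof of (b)}

Assume that $\pi$ is not revealing. In each regime we find a one-position move that lowers the drift term by at least $\eta/2$ and raises the other terms by $\lesssim\gamma'$. This gives $\eta\lesssim\gamma+N^{-2}$. Since $\eta\approx1/N$, it follows that $\gamma\gtrsim\eta$.

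\smallskip
\noindent\emph{Forward regime.} Home is worse than its duplicate by at least $10(1-2\gamma)-2\ge1$. So all $\bar h_i\le\gamma$, and (S2) gives $\Pr(|x_i-\mu_i|\ge W/2)\lesssim\gamma'$ for every runner. No good position equals $H-1$. Otherwise all good positions of $M$ would be at least $H-1-4W\ge H-2P$, so its good strategies would hold $e_L$, and $\pi$ would be revealing.

Let the runner $i$ with the lowest median move all its good non-home strategies up by one. The drift term falls by at least $\eta/2$. The conflict with a good strategy of a neighbor $j$ grows only if $x_i-x_j\ge W$. As $\mu_i\le\mu_j$, this has probability $\lesssim\gamma'$. The other changes are covered by (S1).

\smallskip
\noindent\emph{Backward regime.} All $\bar\alpha_i\le1/10$. By \eqref{e:home}, each runner has either $\bar h_i\ge1-\gamma$ or $Kf\rho_i>2$. In the second case $\bar h_i\le K\bar D/2\le1/4$ and (S2) applies. Since home is at position $0$, in both cases
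\begin{equation}\label{e:tail}
\Pr(x_i\ge\mu_i+W/2)\lesssim\gamma' .
\end{equation}
Runner $M$ is in the second case, because $\bar h_M\lesssim\gamma+\eta$. So $\rho_M>2/K$. By (D1), good strategies of $A$ and $B$ at positions up to $W$ contribute nothing to $\rho_M$, and bad strategies contribute $\lesssim\gamma$. Hence $\Pr(x_j>W)\gtrsim1$ for some $j\in\{A,B\}$, and \eqref{e:tail} forces $\mu_j>W/2$.

Let $i$ be the runner with the highest median. Then $\mu_i>W/2$, so $i$ is in the second case too. Let it move down by one its good strategies with $|x_i-\mu_i|<W/2$. These have positive positions and, by (S2), probability at least $2/3$. So the drift term falls by at least $\frac23\cdot\frac45\eta\ge\eta/2$. The conflict with a good strategy of a neighbor $j$ grows only if $x_j\ge x_i+W>\mu_j+W/2$. By \eqref{e:tail} this has probability $\lesssim\gamma'$. The other changes are again covered by (S1). \qed

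\end{document}
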